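# GLOBAL REGRET OF NEAREST-NEIGHBOR CLASSIFIERS IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

On a compact region, the regret of the $k$-nearest neighbor classifier is asymptotic to $C_1k^{-1}+C_2(k/n)^{4/d}$. On the whole of $\mathbb R^d$ this formula is known when $d\ge5$ and enough moments are finite. We show that in every dimension, without moment conditions, and whenever $k\to\infty$ and $k/n\to0$, the regret can be reduced to that of a deterministic classifier. This gives a necessary and sufficient condition for the two-term formula, and a way of finding the correct second term when it fails. For normal populations in two, three or four dimensions, that term is generically a constant multiple of $(k/n)\{\log(n/k)\}^\gamma$. When the decision boundary meets the edge of the support obliquely, it is a multiple of $(k/n)^{3/d}$. Exponents and constants are explicit. We also prove that the known moment threshold is exact, and that for some populations no additive expansion exists.

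**1. Introduction.** The $k$-nearest neighbor rule classifies a point of $\mathbb R^d$ by a majority vote among the $k$ closest of $n$ training data. Its regret is the amount by which its risk exceeds the Bayes risk. Hall, Park and Samworth (2008) proved that, if errors are counted only on a compact set where the data density is positive, then for smooth populations

$$(1.1)\qquad \text{regret}=C_1k^{-1}+C_2(k/n)^{4/d}+o\{k^{-1}+(k/n)^{4/d}\},$$

for $k$ between $n^\varepsilon$ and $n^{1-\varepsilon}$. However, the error rate of a classifier also includes its mistakes in the tails and at the edge of the support. These can change the order of both the regret and the best $k$.

Here we treat the regret on an arbitrary region, in particular on $\mathbb R^d$, over the whole consistency range of Stone (1977). The starting point is an identity. The regret of the nearest-neighbor rule equals the mean regret of a population rule whose threshold and neighborhood mass are random, with distributions that do not depend on the populations. The remaining analysis is deterministic, and is the same for Poisson and Binomial sample sizes.

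Familiar populations turn out to behave quite differently from (1.1). Consider two normal populations with a common covariance matrix, whose means do not differ along an eigenvector. The smallest regret in Stone's range is asymptotic to a constant multiple of $n^{-1/2}(\log n)^{-1/4}$, $n^{-1/2}(\log n)^{1/4}$ and $n^{-1/2}(\log n)^{5/4}$ when $d=2$, 3 and 4, respectively. On the other hand, if the decision boundary is bounded then (1.1) can hold in any dimension, however heavy the tails.

The closest earlier work is Theorem 1 of Cannings, Berrett and Samworth (2020). For $n^\varepsilon\le k\le n^{1-\varepsilon}$, it establishes (1.1) on $\mathbb R^d$ when $d\ge5$ and a moment of order $\rho>4d/(d-4)$ is finite. Otherwise it gives $C_1k^{-1}+o\{k^{-1}+(k/n)^{\rho/(\rho+d)-\varepsilon}\}$, leaving the second term undetermined. That theorem is uniform over classes of distributions, whereas our populations are fixed. Samworth (2012) extended (1.1) to weighted rules on compact sets, and an unpublished essay of Cannings treated the whole line when $d=1$. Tail effects for univariate kernel classifiers were described by Hall and Kang (2005).

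Other work bounds the order of the regret. Gadat, Klein and Marteau (2016) and Zhao and Lai (2021) showed that tails slow the worst-case rate, the latter giving nearly matching upper and lower bounds. Chaudhuri and Dasgupta (2014) gave distribution-dependent bounds in metric spaces. From them we take the use of balls of prescribed probability and the conditioning on the $(k+1)$st neighbor. Our inequality (4.4) is a version of their lower bound.

## 2. Main results.

2.1. *Sample-size models and notation.* Each training datum comes, independently, from population $X$, with density $f$, or population $Y$, with density $g$. The prior probabilities $p$ and $1-p$ are fixed and positive. The number of data is either $n$ (the Binomial model) or Poisson with mean $n$ (the Poisson model). The rule assigns $z$ to $X$ if at least $\frac12k$ of its $k$ nearest neighbors are from $X$. It may be defined arbitrarily if there are at most $k$ data.

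All our theorems hold in both models, as $k\to\infty$ and $u\equiv k/n\to0$. Equivalently, they hold uniformly in $k_1(n)\le k\le k_2(n)$, for any $k_1\to\infty$ and $k_2=o(n)$.

Put
$$\lambda=pf+(1-p)g,\qquad \phi=pf-(1-p)g,\qquad m=\phi/\lambda,\qquad s=\operatorname{sgn}\phi,$$
and let $Z$ have density $\lambda$. If $\pi(z)$ is the probability that the nearest-neighbor and Bayes rules disagree at $z$, then the regret on a Borel set $\mathcal R$ is $\int_{\mathcal R}|\phi|\pi$. We assume that

(2.1) there is an open set $\mathcal O$, with $P(Z\in\mathcal R\setminus\mathcal O)=0$, on which $f$ and $g$ are continuous and $\lambda>0$; in a neighborhood of $\mathcal S_0=\{z\in\mathcal O:\phi(z)=0\}$, $\phi$ has two continuous derivatives and $\nabla\phi\ne0$; and $\mathcal S_0\cap\partial\mathcal R$ has zero surface measure.

This condition is local, and asks for derivatives only of $\phi$. Let $\mathcal S=\mathcal S_0\cap\mathcal R$, write $a_d$ for the volume of the unit ball and $\Delta$ for the Laplacian, and define

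$$(2.2)\qquad \beta=\frac{\Delta\phi}{2(d+2)(a_d\lambda)^{2/d}},\qquad C_1=\frac12\int_{\mathcal S}\frac{\lambda^2}{\|\nabla\phi\|},\qquad C_2=\frac12\int_{\mathcal S}\frac{\beta^2}{\|\nabla\phi\|}.$$

These surface integrals are the constants $B_1$ and $B_2$ of Cannings, Berrett and Samworth (2020). Either may be infinite.

2.2. *Regret on an arbitrary region.* Let $B_u(z)$, of radius $r_u(z)$, be the smallest closed ball centered at $z$ with $P\{Z\in B_u(z)\}=u$. Define
$$m_u(z)=\frac1u\int_{B_u(z)}\phi,\qquad D_\theta(u)=\int_{\mathcal R}|\phi|\,I(sm_u\le\theta|m|).$$
Thus $D_0(u)$ is the regret of the deterministic rule that classifies by the sign of $m_u$, and $\theta$ governs how near-ties are counted. Our only global assumption is

$$(2.3)\qquad C_1<\infty\quad\text{and}\quad t^{-1}P\{Z\in\mathcal R,\ |m(Z)|\le t\}\to4C_1\quad\text{as }t\downarrow0.$$

This is a precise form of the margin condition of Mammen and Tsybakov (1999). It is automatic if $\mathcal R$ is a compact subset of $\mathcal O$, and we shall see that (1.1) cannot hold without it. Proofs of all the theorems are given in Section 4.

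THEOREM 1. *Assume (2.1) and (2.3). Then, for each $0<\theta<1$,*

$$(2.4)\qquad D_{-\theta}(u)+o(k^{-1}+u^{4/d})\le \text{regret}-C_1k^{-1}\le D_\theta(u)+o(k^{-1}+u^{4/d}).$$

*In particular, suppose that $\psi>0$, that $u^{4/d}=O\{\psi(u)\}$ and that*

$$(2.5)\qquad \lim_{\theta\to0}\ \limsup_{u\to0}\,|D_\theta(u)/\psi(u)-C_3|=0.$$

*Then*

$$(2.6)\qquad \text{regret}=C_1k^{-1}+C_3\,\psi(k/n)+o\{k^{-1}+\psi(k/n)\}.$$

It is natural to hope that one may take $\theta=0$ in (2.4). Section 3.2 shows that this is false.

2.3. *Validity of the two-term formula.* Let $\mathcal M_u$ be the set of $z$ such that $\phi$ takes both signs, on sets of positive measure, in $B_u(z)$. For $z_i\in\mathcal S$, put $\lambda_i=\lambda(z_i)$ and $b_i=\|\nabla\phi(z_i)\|$. Call the closed ball $\mathcal B_i$, with center $z_i$ and radius $\ell_i$, *regular* if the concentric ball of radius $2\ell_i$ lies in $\mathcal O$ and, on that larger ball, $\frac12\lambda_i\le\lambda\le2\lambda_i$ and $\phi$ has a continuous Hessian with $\|\nabla^2\phi\|\le b_i/(4\ell_i)$.

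THEOREM 2. *Assume (2.1).*

(i) *The constants $C_1$ and $C_2$ are finite and (1.1) holds if and only if*

$$(2.7)\qquad \inf_K\ \limsup_{t,u\downarrow0}\ \frac1{t^2+u^{4/d}}\int_{\mathcal R\setminus K}|\phi|\,I(sm_u\le t)=0,$$

*the infimum being over compact $K\subset\mathcal O$. Moreover, (2.7) implies (2.3).*

(ii) *Let $\mathcal R=\mathbb R^d$. Then (2.7) holds if (2.3) does and there are countably many regular balls with*

$$(2.8)\qquad \sum_ib_i\ell_i^{d-3}\lambda_i^{-4/d}<\infty,\qquad P\Big(Z\in\mathcal M_u\setminus\bigcup_i\mathcal B_i\Big)=o(u^{4/d}).$$

For compact $\mathcal R\subset\mathcal O$, condition (2.7) is vacuous. Hence, under (2.1), the expansion of Hall, Park and Samworth (2008) holds throughout Stone's range, with no moment condition. On the whole space we have the following.

COROLLARY. *Assume (2.1) with $\mathcal R=\mathcal O=\mathbb R^d$.*

(a) *If $\mathcal S$ is bounded then, in every dimension, (1.1) holds if and only if (2.3) does.*

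(b) *Let $d\ge5$, let $E\|Z\|^\rho<\infty$ for some $\rho>4d/(d-4)$, and let $\lambda$ be bounded on $\mathcal S$. Suppose that for some $\varepsilon>0$ and each $\tau>0$ there is a $C$ such that*

$$(2.9)\qquad\begin{gathered}\|\nabla\lambda(z)\|+\|\nabla\phi(z)\|+\|\nabla^2\phi(z)\|\le C\lambda(z_0)^{1-\tau},\qquad C\|\nabla\phi(z_0)\|\ge\lambda(z_0)^{1+\tau},\\ C|m(x)|\ge\min\{1,\operatorname{dist}(x,\mathcal S)\}\min\{1,\lambda(x)\}^\tau,\end{gathered}$$

*for all $z_0\in\mathcal S$, $\|z-z_0\|\le\varepsilon$ and $x\in\mathbb R^d$, the derivatives being continuous. Then (1.1) holds.*

For continuous densities with $\lambda>0$, assumptions (A.2) and (A.3) of Cannings, Berrett and Samworth (2020) imply (2.9). For such populations, part (b) extends their expansion to the full range of $k$, and removes their lower bound on the mass of small balls.

2.4. *Normal populations.* Let $f$ and $g$ be normal, with means $\mu_1,\mu_2$ and inverse covariance matrices $A_1,A_2$. Take $\mathcal R=\mathbb R^d$, and assume that $\mathcal S$ is nonempty and that $\nabla\phi\ne0$ there. We distinguish three cases:

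(I) $A_1-A_2$ is nonsingular and indefinite;

(II) $A_1=A_2$, and $\mu_1-\mu_2$ is not an eigenvector of $A_1$;

(III) $A_1=A_2$, $\mu_1-\mu_2$ is an eigenvector of $A_1$, and $p\neq\frac12$.

THEOREM 3. (i) *If $d=1$, or $d\ge5$, or $A_1-A_2$ is definite, then (1.1) holds.*

(ii) *If $d=2$, 3 or 4 then, in cases* (I)–(III), *(2.6) holds with $\psi(u)=u\{\log(1/u)\}^\gamma$, where $\gamma$ is given in Table 1. The constant $C_3$ is given by (4.14) or (4.15). It is positive unless, in case* (I), *$A_1^2-A_2^2$ is a multiple of $A_1-A_2$.*

(iii) *If $A_1=A_2$, $\mu_1-\mu_2$ is an eigenvector of $A_1$ and $p=\frac12$, then* $\text{regret}\sim C_1k^{-1}$ *in every dimension.*

TABLE 1. *The exponent $\gamma$*

| Case | $d=2$ | $d=3$ | $d=4$ |
|---|---|---|---|
| (I) | $0$ | $1$ | $3$ |
| (II) | $-1/2$ | $1/2$ | $5/2$ |
| (III) | $-3/2$ | $-1/2$ | $3/2$ |

When $C_3>0$ in part (ii), the best $k$ in Stone's range, and its regret, satisfy
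$$k_{\rm opt}\sim(C_1n/C_3)^{1/2}(\tfrac12\log n)^{-\gamma/2},\qquad \text{regret}\sim2(C_1C_3/n)^{1/2}(\tfrac12\log n)^{\gamma/2}.$$
For example, the bivariate populations with unequal priors simulated by Hall, Park and Samworth (2008) belong to case (III). On the whole plane their $k_{\rm opt}$ is of order $n^{1/2}(\log n)^{3/4}$, rather than $n^{2/3}$.

The theorem covers every pair with a common covariance matrix. For $d=2,3,4$ it does not cover singular, nonzero $A_1-A_2$, and when $C_3=0$ it only bounds the second term.

2.5. *Bounded support.* Let $d\ge2$, and let $f$ and $g$ vanish outside a bounded open set $\mathcal O$ with $C^2$ boundary. Suppose that

(2.10) the restrictions of $\lambda$ and $\phi$ to $\mathcal O$ extend to a neighborhood of $\bar{\mathcal O}$, the first as a positive continuous function and the second as a $C^2$ function whose gradient is nonzero at its zeros; and, on $\Gamma=\{z\in\partial\mathcal O:\phi(z)=0\}$, the angle $\alpha$ between $\nabla\phi$ and the inward normal has $\sin\alpha>0$.

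For $x\ge0$, take the ball centered at the origin whose intersection with the half-space $\{z^{(1)}\ge-x\}$ has unit volume. Let $\zeta(x)$ be the first coordinate of the centroid of that intersection. It vanishes for $x\ge a_d^{-1/d}$.

THEOREM 4. *Assume (2.10), and take $\mathcal R=\mathbb R^d$. Then (2.6) holds with $\psi(u)=u^{3/d}$ and*
$$C_3=\frac12\int_0^\infty\zeta(x)^2\,dx\int_\Gamma\lambda^{-3/d}\,\|\nabla\phi\|\,\frac{\cos^2\alpha}{\sin\alpha}.$$

Thus, if the decision boundary meets the edge of the support anywhere at other than a right angle, $k_{\rm opt}$ is of order $n^{3/(d+3)}$ and its regret is of order $n^{-3/(d+3)}$.

2.6. *Empirical choice of $k$.* The bootstrap method of Hall, Park and Samworth (2008) rescales $k$ using the exponent $4/(d+4)$, and so presupposes (1.1). A standard hold-out argument [see Blanchard and Massart (2006)] avoids the need to know the exponent. Take the Binomial model and $\mathcal R=\mathbb R^d$, and assume (2.3). Reserve $N=\lceil n/\log n\rceil$ data, build the classifiers from the rest, and let $\hat k$ minimize the error rate on the reserved data.

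Let $e_k$ be the regret conditional on the unreserved data, and $\hat e_k$ its empirical version on the reserved data. By (2.3), the $k$th classifier differs from the Bayes rule on a set of probability at most $\inf_t(e_k/t+Ct)=O(e_k^{1/2})$. Bernstein's and Young's inequalities then show that, with probability at least $1-n^{-1}$,
$$|\hat e_k-e_k|\le\varepsilon e_k+C_\varepsilon(N^{-1}\log n)^{2/3}\qquad\text{for all }k.$$
Hence, for each $\varepsilon>0$, $Ee_{\hat k}\le(1+\varepsilon)\min_kEe_k+O\{n^{-2/3}(\log n)^{4/3}\}$. The remainder is negligible in Theorems 3(ii) and 4 if $C_3>0$, and under (1.1) if $d\ge3$ and $C_1C_2>0$. In these cases $\hat k$ does as well as $k_{\rm opt}$, including the constant.

## 3. Sharpness of the conditions.

The assertions of this section are proved in Section 4.7.

3.1. *Polynomial tails.* Any density $\lambda$ and function $|m|<1$ determine $p$, $f$ and $g$. For $\rho>0$, take

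$$(3.1)\qquad \lambda(z)=c_\rho(1+\|z\|^2)^{-(\rho+d)/2},\qquad m(z)=\tfrac14(1+2\cos z^{(1)}).$$

These populations satisfy (2.9), and all moments of order less than $\rho$ are finite. If $\rho/(\rho+d)<4/d$, then (2.6) holds with $\psi(u)=u^{\rho/(\rho+d)}$ and $C_3>0$. So the exponent in the upper bound of Cannings, Berrett and Samworth (2020) is attained by a single distribution, and no moment of finite order ensures (1.1) when $d\le4$.

Their threshold is also exact at its endpoint. If $d\ge5$ and $\rho=4d/(d-4)$, there are populations satisfying (2.9) and $E\|Z\|^\rho<\infty$ for which $n^{4/(d+4)}\,\text{regret}\to\infty$ throughout Stone's range.

3.2. *Failure of additivity.* Let $d=1$, $\mathcal R=\mathbb R$ and $m(z)=\frac12\cos z$. For $i\ge1$, let $\lambda$ be constant on $I_i=(\pi i(i-1),\pi i(i+1))$, with mass $M_i=1/\{(e-1)\,i!\}$ there. Then (2.1) and (2.3) hold, $C_1$ and $C_2$ are finite, and so are all moments. Nevertheless there is no function $D$ for which

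$$(3.2)\qquad \text{regret}=C_1k^{-1}+D(u)+o\{k^{-1}+|D(u)|+u^{4/d}\}.$$

## 4. Proofs.

The letters $c$ and $C$ denote positive constants that may change from line to line.

4.1. *Representation of the regret.* Fix $z$ with $\phi(z)\ne0$, let $u\le\frac12$, and put $F(r)=P(\|Z-z\|\le r)$. Applied to the distances from $z$ to the data, $F$ yields $n$ independent uniform variables, or a Poisson process of rate $n$ on $[0,1]$, which we extend to $[0,\infty)$. Let $U$ be the $(k+1)$st smallest point. Then $U$ is Beta$(k+1,n-k)$ in the Binomial model, and $nU$ is Gamma$(k+1)$ in the Poisson model.

Given $U=v<1$, the $k$ nearest data, in random order, are independent draws from the population conditioned to lie in $B_v(z)$. The number of type $X$ is therefore Binomial$(k,\frac12\{1+m_v(z)\})$. It is at least $\frac12k$ with probability $P\{T\le m_v(z)\}$, where $T$ is the $\lceil k/2\rceil$th smallest of $k$ independent uniform variables on $[-1,1]$.

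Take $T$ independent of $U$, and put $W=|T|+2|U/u-1|$. Standard properties of beta and gamma distributions give

$$(4.1)\qquad ET=O(k^{-1}),\quad kET^2\to1,\quad E(U/u-1)^2\le3/k,\quad EW^4=O(k^{-2}),$$

and $k^{1/2}T$ is asymptotically standard normal. Define $m_v=\int\phi$ for $v\ge1$. Since $P(U\ge1)\le P(W\ge1)$ and $T$ has a continuous distribution,

$$(4.2)\qquad \pi(z)=P[s(z)\{m_U(z)-T\}\le0]+O(k^{-2}),$$

uniformly in $z$. The remainder is zero in the Binomial model, and the distribution of $(T,U)$ does not depend on $z$.

The balls $B_v(z)$ are nested and $|m|\le1$, so $|m_v-m_u|\le2|v/u-1|$. Hence $|m_U-T-m_u|\le W$, and

$$(4.3)\qquad P(sm_u\le-W)-O(k^{-2})\le\pi\le P(sm_u\le W)+O(k^{-2}).$$

By Chebyshev's inequality, $|m_U-m_u|\le6k^{-1/2}$ with probability at least $\frac23$. Independently, $sT\ge8k^{-1/2}$ with probability tending to a positive limit. So, for an absolute constant $c_0>0$ and all large $k$,

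$$(4.4)\qquad \pi(z)\ge c_0\qquad\text{whenever } s(z)m_u(z)\le2k^{-1/2}.$$

The event $W>k^{-1/8}$ has probability $O(k^{-3/2})$. We discard it without comment when taking expectations of bounded quantities.

4.2. *Compact sets.* Choose compact sets $K_i\uparrow\mathcal O$, each in the interior of the next, such that $\mathcal S_0\cap\partial K_i$ has zero surface measure. Sublevel sets of $\|z\|+1/\operatorname{dist}(z,\mathcal O^c)$ will do, if countably many levels are avoided. Let $K$ be one of these sets. Define $C_1(K)$ and $C_2(K)$ by restricting the integrals in (2.2) to $K$, and put
$$\Lambda_K(t,v,\theta)=\int_{\mathcal R\cap K}|\phi|\,I\{s(m_v-t)\le\theta|m|\}.$$
We claim that, for fixed $|\theta|<1$, as $t\to0$ and $v\downarrow0$,

$$(4.5)\qquad \Lambda_K(t,v,\theta)=\frac1{2(1-\theta)^2}\int_{\mathcal S\cap K}\frac{(\lambda t-\beta v^{2/d})^2}{\|\nabla\phi\|}+o(t^2+v^{4/d}).$$

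Uniformly on $K$ we have $r_v\sim\{v/(a_d\lambda)\}^{1/d}$ and $m_v\to m$, so the integrand vanishes outside a shrinking neighborhood of $\mathcal S_0\cap K$. There, by Taylor's theorem, the average of $\phi$ over $B_v(z)$ is $\phi+\beta v^{2/d}+o(v^{2/d})$. The average of $\lambda$ is $\lambda\{1+o(1)\}$, and $m_v$ is the ratio of the two averages. The inequality in the definition of $\Lambda_K$ therefore reads
$$\{1-\theta+o(1)\}|\phi|\le s(\lambda t-\beta v^{2/d})+o(v^{2/d}).$$

Using a finite partition of unity, take local coordinates $z_0\in\mathcal S_0$ and $l=\phi(z)$. Then $dz=\{1+o(1)\}\|\nabla\phi(z_0)\|^{-1}\,dl\,dz_0$ as $l\to0$. For each $z_0$, the inequality confines $l$ to a range of order $|t|+v^{2/d}$. Up to a set of length $o(|t|+v^{2/d})$, it describes the interval between 0 and $(\lambda t-\beta v^{2/d})/(1-\theta)$. The indicator of $\mathcal R\cap K$ is constant near almost every $z_0$. Integrating $|l|$ and using dominated convergence gives (4.5). The same coordinates give

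$$(4.6)\qquad P\{Z\in\mathcal R\cap K,\ |m(Z)|\le t\}=4C_1(K)t+o(t).$$

By (4.2), the regret on $\mathcal R\cap K$ is $E\Lambda_K(T,U,0)+O(k^{-2})$. When $W\le k^{-1/8}$ we have $U\sim u$ and $T\to0$ uniformly. Hence (4.1) and (4.5) yield

$$(4.7)\qquad \int_{\mathcal R\cap K}|\phi|\pi=C_1(K)k^{-1}+C_2(K)u^{4/d}+o(k^{-1}+u^{4/d}).$$

4.3. *Proof of Theorem 1.* Put $\eta=4\{C_1-C_1(K)\}$. By (2.3) and (4.6), $P\{Z\in\mathcal R\setminus K,\ |m(Z)|\le t\}=\eta t+o(t)$. Since $|\phi|=|m|\lambda$,
$$\int_{\mathcal R\setminus K}|\phi|\,P(\theta|m|\le W)\le\eta\theta^{-2}EW^2+o(k^{-1})\le C\eta\theta^{-2}k^{-1}+o(k^{-1}),$$
where $C$ is absolute. By (4.3), up to terms of order $k^{-2}$,
$$I(sm_u\le-\theta|m|)-P(\theta|m|\le W)\le\pi\le I(sm_u\le\theta|m|)+P(\theta|m|\le W).$$
Multiply by $|\phi|$, integrate over $\mathcal R\setminus K$ and add (4.7). By (4.5), $C_2(K)u^{4/d}$ lies between $\Lambda_K(0,u,-\theta)$ and $\Lambda_K(0,u,\theta)$, up to $o(u^{4/d})$. We obtain (2.4) with an additional error of at most $C\eta\theta^{-2}k^{-1}$. Since $\eta\to0$ as $K\uparrow\mathcal O$, (2.4) follows. Letting $\theta\to0$ gives (2.6).

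4.4. *Proof of Theorem 2 and the Corollary.* Write $\eta(K)$ for the upper limit in (2.7).

*Part* (i). Assume (2.7). For $j>i$, apply (4.5) to $K_j$ and $K_i$ and subtract, first with $v^{2/d}=o(t)$ and then with $t=o(v^{2/d})$. This shows that $C_l(K_j)-C_l(K_i)\le\eta(K_i)$ for $l=1,2$, so both constants are finite. By (4.3),
$$\int_{\mathcal R\setminus K}|\phi|\pi\le\eta(K)(EW^2+u^{4/d})+o(k^{-1}+u^{4/d}).$$
Together with (4.7) this gives (1.1).

Next let $u\to0$ for fixed $t$. Fatou's lemma gives $\int_{\mathcal R\setminus K}|\phi|I(|m|<t)\le\{\eta(K)+o(1)\}t^2$. Summing over dyadic ranges of $|m|$, and noting that $\mathcal S_0$ has zero volume, we get
$$P\{Z\in\mathcal R\setminus K,\ |m(Z)|<t\}\le\{4\eta(K)+o(1)\}t.$$
With (4.6) this proves (2.3).

Conversely, assume (1.1) with finite constants. Given $t,v\downarrow0$, take $k=\lfloor t^{-2}\rfloor$ and $n=\lceil k/v\rceil$. Then $|m_u-m_v|\le2/n$, so $sm_v\le t$ implies $sm_u\le2k^{-1/2}$. By (4.4), (1.1) and (4.7),
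$$c_0\int_{\mathcal R\setminus K}|\phi|I(sm_v\le t)\le\{C_1-C_1(K)\}t^2+\{C_2-C_2(K)\}v^{4/d}+o(t^2+v^{4/d}),$$
which gives (2.7).

*Part* (ii). On a regular ball, $|\phi|\le2b_i\ell_i$, and the derivative of $\phi$ in the direction of $\nabla\phi(z_i)$ is at least $\frac12b_i$. Hence

$$(4.8)\qquad \operatorname{vol}\{z\in\mathcal B_i:|\phi(z)|\le a\}\le C\ell_i^{d-1}a/b_i.$$

Suppose that $z\in\mathcal B_i$ and $sm_u\le|m|/8$, and put $r=r_u(z)$. We show that $|\phi(z)|\le Cb_i\ell_i^{-1}(u/\lambda_i)^{2/d}$. If $r>\ell_i$ then $u\ge c\lambda_i\ell_i^d$, and the bound is immediate. If $r\le\ell_i$ then $r^d\le Cu/\lambda_i$, and $\lambda\le4\lambda(z)$ on $B_u(z)$. The average of $s(z)\phi$ over $B_u(z)$ is then at most $\frac12|\phi(z)|$, so Taylor's theorem gives $|\phi(z)|\le Cb_ir^2/\ell_i$, as required. By (4.8),

$$(4.9)\qquad \int_{\mathcal B_i}|\phi|\,I(sm_u\le|m|/8)\le Cb_i\ell_i^{d-3}\lambda_i^{-4/d}u^{4/d}.$$

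Fix $j$ and put $\eta=4\{C_1-C_1(K_j)\}$. Let $K$ contain $K_{j+1}$ and $\mathcal B_1,\dots,\mathcal B_j$. In the integral in (2.7), points with $|m|\le8t$ contribute at most $\{64\eta+o(1)\}t^2$. The other points of $\bigcup\mathcal B_i$ contribute at most the sum of (4.9) over $i>j$. Points of $\mathcal M_u\setminus\bigcup\mathcal B_i$ contribute $o(u^{4/d})$.

There remain points $z\in\mathcal O\setminus(K\cup\mathcal M_u)$ with $\phi(z)\neq0$ and $sm_u\le t$. For these, $\int_{B_u(z)}|\phi|=usm_u\le tu$. By Markov's inequality, at least half the mass of $B_u(z)$ lies where $|m|\le2t$, so
$$\int_{B_u(z)}|\phi|\le2t\,P\{Z\in B_u(z),\ |m(Z)|\le2t\}.$$
For small $u$ these balls miss $K_j$, since otherwise they would contain a ball of fixed radius inside $K_{j+1}$. By Besicovitch's theorem [Mattila (1995), Theorem 2.7], any bounded set of the centers is covered by countably many of the balls, with overlap bounded in terms of $d$. The remaining points therefore contribute at most
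$$Ct\,P\{Z\notin K_j,\ |m(Z)|\le2t\}\le C\{\eta+o(1)\}t^2.$$
Letting $j\to\infty$ proves (2.7).

*Corollary* (a). Cover $\mathcal S$ by the interiors of finitely many regular balls. Points outside them are at least some $\varepsilon>0$ from $\mathcal S$. If such a point $z$ is in $\mathcal M_u$, then $B_u(z)$ meets $\mathcal S$, and so contains a ball of diameter $\varepsilon$ that meets $\mathcal S$. This is impossible for small $u$. Hence (2.8) holds, and Theorem 2 applies.

*Corollary* (b). Choose $4/d<\xi<\rho/(\rho+d)$. Hölder's inequality gives $\int\lambda^{1-\xi}<\infty$, and so $P\{\lambda(Z)\le v\}=O(v^\xi)$. Fix a small $\tau$, and put $\ell(z_0)=c\lambda(z_0)^{2\tau}$ for $z_0\in\mathcal S$. By (2.9), balls with these radii are regular if $c$ is small.

By the $5r$-covering theorem [Mattila (1995), Theorem 2.1], the balls of radii $\ell(z_0)/5$ have a countable disjoint subfamily whose fivefold enlargements $\mathcal B_i$ cover them all. If $7\tau<\xi-4/d$, disjointness gives
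$$\sum_i\big(b_i\ell_i^{d-3}\lambda_i^{-4/d}+\lambda_i^2\ell_i^{d-1}b_i^{-1}\big)\le C\sum_i\ell_i^d\lambda_i^{1-\xi}\le C\int\lambda^{1-\xi}<\infty.$$

Let $z\notin\bigcup\mathcal B_i$, and let $z_0$ be a nearest point of $\mathcal S$, so that $\|z-z_0\|\ge\ell(z_0)/5$. If $\|z-z_0\|\le\varepsilon$ then $\lambda(z)\le C\lambda(z_0)^{1-\tau}$. Whether or not this is so, (2.9) now gives $|m(z)|\ge c\min\{1,\lambda(z)\}^{4\tau}$. Points outside $\bigcup\mathcal B_i$ with $|m|\le t$ therefore have probability $o(t)$. By (4.8), those in $\mathcal B_i$ have probability at most $C\lambda_i^2\ell_i^{d-1}b_i^{-1}t$. These coefficients are summable, so (4.6) yields (2.3).

Suppose in addition that $z\in\mathcal M_u$, so that $z_0\in B_u(z)$. If $\|z-z_0\|\le\varepsilon$ then
$$u\ge c\lambda(z_0)\ell(z_0)^d\ge c\lambda(z)^{(1+2d\tau)/(1-\tau)},$$
and for small $\tau$ such points have probability $o(u^{4/d})$. Otherwise, in a fixed grid of cubes of diameter $\varepsilon$, the cube containing $z$ has mass at most $u$. Such cubes have total mass at most $C\inf_{M\ge1}(uM^d+M^{-\rho})=o(u^{4/d})$. This proves (2.8).

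4.5. *Proof of Theorem 3.* Define polynomials $H$ and $L$, of degree at most two, by $pf=e^{-H+L}$ and $(1-p)g=e^{-H-L}$. Then $m=\tanh L$.

*Part* (i). If $d=1$ or $A_1-A_2$ is definite, then $|m|\to1$ at infinity. So (2.3) follows from (4.6), and Corollary (a) applies.

For $d\ge5$ we check (2.9). Within unit distance of $z_0$, the first two derivatives of $f$ and $g$ are at most $\lambda(z_0)e^{C(1+\|z_0\|)}\le C_\tau\lambda(z_0)^{1-\tau}$. Either $\|\nabla L\|$ is bounded away from zero, or $L$ has a single critical value $l_0\ne0$ and $|L-l_0|\le C\|\nabla L\|^2$. In both cases $\|\nabla L\|\ge c$ wherever $|L|\le c$. Thus $\|\nabla\phi\|\ge c\lambda$ on $\mathcal S$, and following the gradient of $L$ gives $|m|\ge c\min\{1,\operatorname{dist}(\cdot,\mathcal S)\}$.

*Part* (ii). We verify (2.3) and (2.5). Let $|\theta|\le\frac12$ and $\mathcal E=\{sm_u\le\theta|m|\}$. Write $r=r_u(z)$ and $m_u=\tanh(L+\delta)$. Since $\frac12\tanh x\le\tanh\frac12x$ for $x\ge0$, we have $|L|\le2|\delta|$ on $\mathcal E$.

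*Step 1: Radius and bias.* Let $G(t)$ be the average of $\exp(tx^{(1)})$ over the unit ball, and put $\kappa(t)=G'(t)/\{tG(t)\}$. Then $G(t)\ge ce^{t/2}$, $0<\kappa\le1$ and $\kappa(0)=1/(d+2)$.

Put $v_\tau=-\nabla H(z)+\tau\nabla L(z)$. Let $E_\tau$ denote expectation when $x$ has density proportional to $e^{(-H+\tau L)(z+x)}$ on $\|x\|\le r$. Differentiating the logarithm of the normalizing constant in $\tau$ shows that
$$\delta=\frac12\int_{-1}^1E_\tau\{L(z+x)-L(z)\}\,d\tau.$$
For $r\le1$ the density is proportional to $\exp\{v_\tau^{\rm T}x+O(r^2)\}$, so $E_\tau x=r^2\kappa(r\|v_\tau\|)v_\tau+O(r^3)$. Hence, uniformly in $z$ and $r\le1$,

$$(4.10)\qquad u=a_dr^d\{pfG(r\|v_1\|)+(1-p)gG(r\|v_{-1}\|)\}e^{O(r^2)},$$

$$(4.11)\qquad \delta=\frac{r^2}2\int_{-1}^1\kappa(r\|v_\tau\|)\,v_\tau^{\rm T}\nabla L\,d\tau+O(r^3\|\nabla L\|+r^2\|A_1-A_2\|).$$

*Step 2: Negligible regions.* Put $y=-\log\lambda(z)$ and $Y=\log(1/u)$. For large $\|z\|$ we have $y\asymp\|z\|^2$ and $\|v_{\pm1}\|\asymp\|z\|$. Fix a large $y_0$. By (4.5), the set $y\le y_0$ contributes $O(u^{4/d})=o\{\psi(u)\}$ to $D_\theta(u)$.

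If $y>y_0$ and $r>1$, the estimate (4.10) for a ball of unit radius gives $u\ge c\lambda(z)e^{c\|z\|}$. This forces $\|z\|\ge cY^{1/2}$, so such points have probability $O\{u\exp(-cY^{1/2})\}=o\{\psi(u)\}$.

We may therefore assume that $y>y_0$ and $r\le1$. If $q$ is the degree of $L$, then $|\delta|\le Cy^{(q-1)/2}$, and so $|L|\le Cy^{(q-1)/2}$ on $\mathcal E$.

*Step 3: Coordinates.* Let $L_0$ and $H_0$ be the leading homogeneous parts of $L$ and $H$, and put $\Omega=\{L_0=0,\ H_0=1\}$. This set is compact and nonempty. On it $\nabla L_0\ne0$, and Euler's identity shows that $\nabla L_0$ and $\nabla H_0$ are linearly independent. Let $\sigma$ be $(d-2)$-dimensional surface measure on $\Omega$, divided by the area of the parallelogram spanned by these two gradients.

Put $l=L(z)$ and $\omega=y^{-1/2}z$. As $y\to\infty$, the map $\omega\mapsto(y^{-q/2}L,\,y^{-1}H)(y^{1/2}\omega)$ converges locally in $C^1$ to $(L_0,H_0)$. Also $H=y+\log(2\cosh l)$, so the passage from $(L,H)$ to $(l,y)$ has unit Jacobian. The coarea formula and the implicit function theorem give

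$$(4.12)\qquad dz=y^{(d-2-q)/2}\,\sigma_{l,y}(d\omega)\,dl\,dy.$$

Here, uniformly in $|l|\le Cy^{(q-1)/2}$, the measures $\sigma_{l,y}$ have bounded mass, their supports approach $\Omega$, and they converge weakly to $\sigma$ as $y\to\infty$. In particular, the set where $y>y_1$ and $|m|\le t\le\frac12$ has probability at most $Ct\int_{y_1}^\infty y^de^{-y}\,dy$. With (4.6), this proves (2.3).

*Step 4: Domination.* Put $j=2,1,0$ in cases (I), (II), (III), respectively, and correspondingly define
$$Q(\omega)=\tfrac14(\|A_1\omega\|^2-\|A_2\omega\|^2),\qquad -\nabla L^{\rm T}A_1\omega,\qquad \tfrac12a\log\{p/(1-p)\}.$$
In case (III), $a$ is the eigenvalue of $A_1$ belonging to $\mu_1-\mu_2$, and $-\nabla H^{\rm T}\nabla L=Q-al$. In the other cases, $-\nabla H^{\rm T}\nabla L=y^{j/2}\{Q(\omega)+o(1)\}$. In all cases $v_\tau^{\rm T}\nabla L=O(y^{j/2})$ in the range of Step 3, so (4.11) gives $|\delta|\le Cr^2y^{j/2}$.

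Introduce
$$\varrho=ry^{1/2},\qquad w=ue^yy^{d/2},\qquad x=y^{1-j/2}l,\qquad \chi=d-3+j-\tfrac12q.$$
By (4.10), $\varrho^de^{c\varrho}\le Cw$. Hence, on $\mathcal E$,

$$(4.13)\qquad\begin{gathered}|x|\le C\varrho^2\le C\min(w^{2/d},w^{1/4}),\\ |\phi|\,dz=uy^\chi w^{-1}\{y^{1-j/2}|\tanh l|\}\,\sigma_{l,y}(d\omega)\,dx\,dy.\end{gathered}$$

The factor in braces is at most $|x|$. For fixed $x$ it converges to $J(x)$, where $J(x)=|\tanh x|$ in case (I) and $J(x)=|x|$ otherwise.

*Step 5: The cases $d=2,3$.* Change variable from $y$ to $w$. For fixed $w$ we have $y\sim Y$ and $dy\sim dw/w$ as $u\to0$. In general $dy\le dw/w$ and $(y/Y)^\chi\le C(1+|\log w|)^{|\chi|}$. By (4.13), after division by $uY^\chi$ the integral is dominated by a multiple of
$$\int_0^\infty(1+|\log w|)^{|\chi|}\min(w^{4/d},w^{1/2})\,w^{-2}\,dw<\infty.$$

Fix $x$ and $w$, and let $\omega$ converge to a point of $\Omega$. Then $r\le1$ eventually. Write $G_i=G(\varrho\|A_i\omega\|)$. By (4.10), $\varrho$ converges to the unique solution of
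$$w=\tfrac12a_d\varrho^d\{(1+\tanh x)G_1+(1-\tanh x)G_2\},$$
whose right side does not depend on $x$ in cases (II) and (III). By (4.11), $y^{1-j/2}\delta\to\delta_0$, where
$$\delta_0=\tfrac12\log(G_1/G_2)\ \text{ in case (I)},\qquad \delta_0=\varrho^2\kappa(\varrho\|A_1\omega\|)Q(\omega)\ \text{ otherwise}.$$

The inequality defining $\mathcal E$ becomes, in the limit, $\operatorname{sgn}\{x(x+\delta_0)\}J(x+\delta_0)\le\theta J(x)$. By weak convergence and Fatou's lemma, the lower and upper limits of $D_\theta(u)/(uY^\chi)$ lie between the integrals of $J(x)w^{-2}$ over the strict and nonstrict versions of this set. The set $x+\delta_0=0$ is null, since for each $\omega$ it is a graph in the smooth coordinates $(\varrho,x)$. Letting $\theta\to0$ gives (2.5), with $\gamma=\chi$ and

$$(4.14)\qquad C_3=\int_\Omega\int_0^\infty\!\!\int_{-\infty}^\infty J(x)\,I\{x(x+\delta_0)\le0\}\,dx\,\frac{dw}{w^2}\,\sigma(d\omega).$$

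In cases (II) and (III) this reduces to
$$C_3=\frac1{2a_d}\int_0^\infty\frac{t^{3-d}\kappa(t)^2\{d+t^2\kappa(t)\}}{G(t)}\,dt\int_\Omega\|A_1\omega\|^{d-4}Q^2\,d\sigma.$$

*Step 6: The case $d=4$.* Integrate (4.13) over the part of $\mathcal E$ with a given $y$. The result is at most $Cuy^\chi\min(1,w^{-1/2})$. Since $w\ge e^{y-Y}$, the range $y>Y$ contributes $O(uY^\chi)$.

If $y/Y$ is fixed in $(0,1)$, then $w\to0$. Uniformly in $|x|\le Cw^{1/2}$, (4.10) and (4.11) give $\varrho^4\sim w/a_4$ and $y^{1-j/2}\delta=(w/a_4)^{1/2}\{Q/6+o(1)\}$. Up to a set of length $o(w^{1/2})$, the values of $x$ belonging to $\mathcal E$ are those between 0 and $-(w/a_4)^{1/2}Q/\{6(1-\theta)\}$. The integral for this $y$ is therefore
$$uy^\chi\Big\{\frac1{72a_4(1-\theta)^2}\int_\Omega Q^2\,d\sigma+o(1)\Big\}.$$
Dominated convergence in $y/Y$ gives (2.5), with $\gamma=\chi+1$ and

$$(4.15)\qquad C_3=\frac1{36\pi^2\gamma}\int_\Omega Q^2\,d\sigma.$$

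In both (4.14) and (4.15), $C_3>0$ unless $Q$ vanishes identically on $\Omega$. That cannot happen in case (II) or (III). In case (I) it means that the quadratic form $A_1^2-A_2^2$ vanishes on the null cone of the nonsingular indefinite form $A_1-A_2$, and hence is a multiple of it.

*Part* (iii). Write $z=(z^{(1)},z')$, with the origin midway between the means and the first axis along $\mu_1-\mu_2$. Then $\lambda=\lambda_*(z^{(1)})\nu(z')$ and $\phi=\phi_*(z^{(1)})\nu(z')$. Here $\nu$ is a normal density, $\lambda_*$ is an even density, and $\phi_*$ is odd and positive on $(0,\infty)$. We claim that, for all small $v$,

$$(4.16)\qquad sm_v\ge c|m|/(1+\|z\|).$$

By symmetry, take $a=z^{(1)}>0$. The ball $B_v(z)$ has radius $r\le1+\|z\|$. It is a union of chords $[a-h,a+h]\times\{x'\}$, where $h^2=r^2-\|x'-z'\|^2$. The integral of $\phi_*$ over a chord is $\int_{|a-h|}^{a+h}\phi_*\ge0$.

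Call a chord short if $h\le a+2$. On a short chord, $\int\phi_*\ge c\min(a,1)\int\lambda_*$. Indeed, if $a\le1$ then $\int\phi_*\ge cah$ and $\int\lambda_*\le Ch$. If $a>1$, then either the chord lies in $[\frac12,\infty)$, where $\phi_*\ge c\lambda_*$, or $[|a-h|,a+h]$ contains a unit subinterval of $[0,3]$.

Let $E$ be the set of $x'$ with long chords, and suppose it is nonempty, so that $r>2$. Each $x'$ within $1/r$ of $E$ has $h^2\ge(a+2)^2-3\ge(a+1)^2$, so its chord contains $[-1,1]$. For small $v$ this excludes $d=1$, and otherwise gives $\nu(E)\le Cv\le\frac12$.

The Gaussian isoperimetric inequality [Borell (1975)] states that the $\varepsilon$-neighborhood of $E$ has $\nu$-measure at least $\Phi[\Phi^{-1}\{\nu(E)\}+c\varepsilon]$, where $\Phi$ is the standard normal distribution function and $c$ depends only on $\nu$. With $\varepsilon=1/r$, this exceeds $\nu(E)$ by at least $c\nu(E)/r$. So short chords carry a fraction at least $c/r$ of the mass of the ball, which proves (4.16).

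Let $K=\{\|z\|\le M\}$. By (4.16), the counterpart of $\Lambda_K(t,v,0)$ outside $K$ is at most
$$\int_{K^c}|\phi|\,I\{|m|\le C(1+\|z\|)|t|\}\le\eta_Mt^2,$$
where $\eta_M\to0$ as $M\to\infty$. To see the last inequality, integrate first in $z^{(1)}$ where $|z^{(1)}|\le1$, and use $|m|\ge c$ and Markov's inequality elsewhere.

The average of $\phi$ over a ball of fixed radius $r$ is odd in $z^{(1)}$, and its gradient converges uniformly to $\nabla\phi$ as $r\to0$. Hence $m_v=m\{1+o(1)\}$ uniformly on $K$, and the proof of (4.5) gives $\Lambda_K(t,v,0)=\{C_1(K)+o(1)\}t^2$. Now apply (4.1) and (4.2), and let $M\to\infty$.

4.6. *Proof of Theorem 4.* Near $\Gamma$, take as coordinates a point $z_0\in\Gamma$, the value $l=\phi(z)$ and the depth $x=\operatorname{dist}(z,\partial\mathcal O)$. The volume element is $\{1+o(1)\}(\|\nabla\phi\|\sin\alpha)^{-1}\,dl\,dx\,dz_0$. In particular, points with $x\le\varepsilon$ and $|m|\le t$ have probability $O(\varepsilon t)$, so (2.3) holds.

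Since $\partial\mathcal O$ is smooth, $r_u\le Cu^{1/d}$ throughout $\mathcal O$. For $|\theta|\le\frac12$, the inequality $sm_u\le\theta|m|$ therefore implies $|\phi|\le Cu^{1/d}$. If $B_u(z)\subset\mathcal O$, it implies $|\phi|\le Cu^{2/d}$, and such points contribute $O(u^{4/d})$ to $D_\theta(u)$.

The other points are within $O(u^{1/d})$ of $\Gamma$. Put $h=\{u/\lambda(z_0)\}^{1/d}$. After centering at $z$ and scaling by $h^{-1}$, the set $B_u(z)\cap\mathcal O$ differs by volume $o(1)$, uniformly, from a rotation of the set defining $\zeta(x/h)$. Hence
$$\lambda m_u=l+h\,\zeta(x/h)\|\nabla\phi\|\cos\alpha+o(h).$$
The integral of $|l|$ over the values satisfying the inequality is thus
$$\tfrac12(1-\theta)^{-2}h^2\zeta(x/h)^2\|\nabla\phi\|^2\cos^2\alpha+o(h^2).$$
Integrating in $x$ and $z_0$ gives $D_\theta(u)=\{(1-\theta)^{-2}C_3+o(1)\}u^{3/d}$, and Theorem 1 applies.

4.7. *Proofs for Section 3.* Consider (3.1). Since $\log\lambda$ is Lipschitz, the set $|m|\le t$ carries a fraction at most $Ct$ of the mass of each unit cube. With (4.6), this gives (2.3).

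Put $x=u^{1/(\rho+d)}z$, and let $|\theta|\le\frac12$. The region $\|x\|>1/\varepsilon$ has mass $O\{\varepsilon^\rho\psi(u)\}$. Where $\|x\|<\varepsilon$ we have $|m_u-m|\le Cr_u^2\le C(u/\lambda)^{2/d}$. Each unit cube there contributes at most $C\lambda(u/\lambda)^{4/d}$ to $D_\theta(u)$, for a total of $O\{\varepsilon^{4(\rho+d)/d-\rho}\psi(u)\}$.

In the intermediate region, uniformly, $\lambda\sim uc_\rho\|x\|^{-\rho-d}$ and $\nabla\log\lambda\to0$. Therefore $r_u\to r(x)=\{\|x\|^{\rho+d}/(a_dc_\rho)\}^{1/d}$, and
$$m_u=\tfrac14\{1+2V(x)\cos z^{(1)}\}+o(1),$$
where $V(x)$ is the average of $\cos w^{(1)}$ over $\|w\|\le r(x)$. For each $x$ the leading term has finitely many zeros in a period. Averaging over periods, and letting $\theta$ and $\varepsilon$ tend to zero, we obtain (2.5) with
$$C_3=\frac{c_\rho}{8\pi}\int_{\mathbb R^d}\int_0^{2\pi}\frac{|1+2\cos t|}{\|x\|^{\rho+d}}\,I[(1+2\cos t)\{1+2V(x)\cos t\}\le0]\,dt\,dx.$$
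The bounds for the two extreme regions show that $C_3$ is finite. It is positive because $V(x)\to0$ at infinity.

For the endpoint $\rho=4d/(d-4)$, multiply $\lambda$ in (3.1) by $\{\log(2+\|z\|^2)\}^{-d/(d-4)}$ and renormalize. Then $E\|Z\|^\rho<\infty$ but $\int\lambda^{1-4/d}=\infty$. The set $\mathcal S$ is a periodic family of hyperplanes, on which $\|\nabla\phi\|\asymp\lambda$ and $\Delta\phi/\lambda\to\frac14$ at infinity. Hence $C_2=\infty$. Since (4.7) bounds the regret from below for every $K$, it follows that $n^{4/(d+4)}\,\text{regret}\to\infty$.

Finally, consider Section 3.2, with $\mathcal O=\bigcup I_i$. Here $C_1=1/\pi$, $C_2=0$ and $P\{|m(Z)|\le t\}=(2/\pi)\arcsin2t$, so (2.3) holds. Let $\lambda_i=M_i/(2\pi i)$ and $k_i=\lceil M_i^{-2}\rceil$. Let $n_i$ be the least integer for which $u_i=k_i/n_i<2\pi\lambda_i$. Then $k_i^{-1}+u_i^4=o(M_i)$.

If $B_u(z)$ lies within one of the intervals and has radius $r$, then $m_u=m\,r^{-1}\sin r$. For $z\in I_i$ at distance more than $\pi$ from the endpoints, we have $\pi(1-n_i^{-1})\le r_{u_i}<\pi$. So $0<sm_{u_i}\le n_i^{-1}$ at almost all such points. By (4.4), the regret at $(k_i,n_i)$ is at least $cM_i$.

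For $z\in I_j$ with $j<i$, we have $r_{u_i}\le2\pi/i$. For large $i$, the ball lies either within $I_j$ or within $\pi/2$ of a multiple of $2\pi$. In both cases $sm_{u_i}>0$ almost everywhere. Thus
$$D_0(u_i)\le2\pi\lambda_i+\sum_{j>i}M_j=o(M_i).$$
By (4.3), the upper limit of the regret at $(Nk_i,Nn_i)$, as $N\to\infty$, is at most $D_0(u_i)$. We may therefore choose $N_i$ so that the regret at $(N_ik_i,N_in_i)$ is $o(M_i)$.

The two sequences have the same ratios $u_i$. Formula (3.2) would require $D(u_i)\ge cM_i$ along the first and $D(u_i)=o(M_i)$ along the second, a contradiction.

## REFERENCES

Blanchard, G. and Massart, P. (2006). Discussion: Local Rademacher complexities and oracle inequalities in risk minimization. *Ann. Statist.* **34** 2664–2671.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* **30** 207–216.

Cannings, T. I. Nearest neighbour classification in the tails of a distribution. Unpublished essay, Univ. Cambridge.

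Cannings, T. I., Berrett, T. B. and Samworth, R. J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. *Ann. Statist.* **48** 1789–1814.

Chaudhuri, K. and Dasgupta, S. (2014). Rates of convergence for nearest neighbor classification. *Adv. Neural Inf. Process. Syst.* **27** 3437–3445.

Gadat, S., Klein, T. and Marteau, C. (2016). Classification in general finite dimensional spaces with the $k$-nearest neighbor rule. *Ann. Statist.* **44** 982–1009.

Hall, P. and Kang, K.-H. (2005). Bandwidth choice for nonparametric classification. *Ann. Statist.* **33** 284–306.

Hall, P., Park, B. U. and Samworth, R. J. (2008). Choice of neighbor order in nearest-neighbor classification. *Ann. Statist.* **36** 2135–2152.

Mammen, E. and Tsybakov, A. B. (1999). Smooth discrimination analysis. *Ann. Statist.* **27** 1808–1829.

Mattila, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge Univ. Press.

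Samworth, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.

Stone, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–645.

Zhao, P. and Lai, L. (2021). Minimax rate optimal adaptive nearest neighbor classification and regression. *IEEE Trans. Inform. Theory* **67** 3155–3182.
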